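# A short proof of the uniform bound for the planar Lane–Emden equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamburov and Sirakov proved that the positive solutions of $-\Delta u=u^p$ with zero boundary values in a bounded planar $C^2$ domain are bounded uniformly for $p\ge p_0>1$. We give a one-page proof from Rellich's identity, Green's identity and the mean value inequality. It uses no moving planes, Kelvin transform, eigenfunction or Harnack inequality. The proof gives an explicit constant and extends to Lipschitz domains.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded domain and let $p>1$. A *solution* means a function $u\in C^2(\Omega)\cap C(\overline\Omega)$ such that

$$
-\Delta u=u^p \ \text{ and }\ u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega. \tag{1}
$$

**Theorem 1** (Kamburov–Sirakov [9]). *Let $\Omega\subset\mathbb R^2$ be a bounded domain with $C^2$ boundary, and let $p_0>1$. There is a constant $C=C(p_0,\Omega)$ such that, for all $p\ge p_0$, every solution of (1) satisfies $\|u\|_{L^\infty(\Omega)}\le C$.*

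### Previous work

Ren and Wei [15] proved this bound for least-energy solutions, using the energy estimate $p\int_\Omega|\nabla u|^2\le C$. For arbitrary solutions that estimate fails in multiply connected domains [4]. In strictly star-shaped domains [9] and simply connected domains [1], it was obtained as a consequence of Theorem 1.

The proof of Theorem 1 in [9] has four parts.

- **(a)** Moving planes and the Kelvin transform, as in [3, 5], control $u$ near the boundary and keep its maximum a fixed distance from $\partial\Omega$.
- **(b)** Part (a), the first eigenfunction, Harnack's inequality and a barrier give $\int_\Omega u^p\le C$.
- **(c)** Parts (a) and (b) control the regular part of the Dirichlet Green function in the representation of $\max u$.
- **(d)** A rescaling and the inhomogeneous Harnack inequality bound $u^p$ from below near the maximum.

The later paper [10] on systems streamlines (b) and keeps the other parts. The same method is used for higher-order equations in [2], and (a) is still the boundary tool in the recent paper [7, Lemma 2.5]. I know of no earlier proof of Theorem 1 that avoids (a).

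### What is new

The new observation is that one does not need to know where the maximum is. In every $C^2$ domain, Rellich's identity gives

$$\|\partial_\nu u\|_{L^2(\partial\Omega)}\le C(\Omega)\max u .$$

The logarithmic kernel is bounded in $L^2(\partial\Omega)$, however close its pole is to the boundary. So Green's identity with the plain logarithm replaces (a), (b) and (c). Part (d) is replaced by one application of the mean value inequality, on a disc that is allowed to cross the boundary.

The result is the explicit estimate (6) below, valid for every $p>1$. The curvature of $\partial\Omega$ does not enter the constant. In Section 4, which is not needed for Theorem 1, we use this to extend the theorem to Lipschitz domains. To my knowledge this extension is also new.

Several ideas are borrowed. Comparing the mass of $u^p$ near the maximum with the logarithmic singularity is the idea of [9]. The identity in Step 1 is that of Rellich [14] and Pohozaev [12], and its use with a transversal vector field is classical in linear theory [11, Chapter 5]. The Cauchy–Schwarz argument ending Step 1 appears for special domains in [9, Theorem 1.2] and [1], where it serves to derive the energy estimate from Theorem 1.

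## 2. Notation and standard facts

Let $\Omega$ be as in Theorem 1, with diameter $R$, boundary length $P$ and outer unit normal $\nu$. We write $\|\cdot\|$ for the norm of $L^2(\partial\Omega)$. We need two more constants that depend only on $\Omega$.

First, fix a smooth vector field $X$ on $\mathbb R^2$ with

$$X\cdot\nu\ge1\quad\text{on }\partial\Omega .$$

For example, approximate $2\nu$ uniformly on $\partial\Omega$ by a polynomial field. Let $K$ be the maximum over $\overline\Omega$ of the operator norm of $DX$. Then $|\operatorname{div}X|\le 2K$ in $\Omega$.

Second, put

$$L=\sup_{z\in\Omega}\Big\|\log\frac{R}{|\cdot-z|}\Big\| .$$

This is finite. Indeed, $\partial\Omega$ is a finite union of arcs, each of which is a graph $x=(t,h(t))$ in suitable Cartesian coordinates, with $|h'|\le m$ for some $m$. On such an arc $|t-z_1|\le|x-z|\le R$. So the arc contributes at most $\sqrt{1+m^2}\int_{-R}^R\log^2(R/|t|)\,dt=4R\sqrt{1+m^2}$ to the squared norm.

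Besides the divergence theorem and Green's identity, we use two textbook facts.

**Regularity.** Every solution belongs to $C^1(\overline\Omega)$. Since $u^p$ is bounded, [6, Theorem 9.15] gives $v\in W^{2,3}(\Omega)\cap W_0^{1,3}(\Omega)\subset C^1(\overline\Omega)$ with $-\Delta v=u^p$. The harmonic function $u-v$ vanishes on $\partial\Omega$, so $u=v$. This fact is also implicit in [9]. We use it only to justify integration by parts: integrate over $\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\varepsilon\}$ and let $\varepsilon\to0$.

**Subharmonicity is local.** Suppose that a continuous function on $\mathbb R^2$ is, at each point, at most its mean over all sufficiently small circles centred there. Then it is subharmonic, and its value at the centre of any disc is at most its mean over that disc [13, §2.4].

## 3. Proof of Theorem 1

Let $u$ be a solution and let $M=\max u$. Translate so that $u(0)=M$. On $\partial\Omega$ put $q=-\partial_\nu u$, so that $\nabla u=-q\nu$ there.

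**Step 1: Rellich's identity.** Integrating (1) against $1$ and against $u$ gives

$$
\int_\Omega u^p=\int_{\partial\Omega}q,\qquad \int_\Omega|\nabla u|^2=\int_\Omega u^{p+1}. \tag{2}
$$

Consider the vector field

$$
Y=2(X\cdot\nabla u)\nabla u+\Big(\frac{2u^{p+1}}{p+1}-|\nabla u|^2\Big)X .
$$

On $\partial\Omega$ we have $Y\cdot\nu=(X\cdot\nu)q^2\ge q^2$. In $\Omega$, equation (1) gives

$$
\operatorname{div}Y=2(DX\,\nabla u)\cdot\nabla u+\Big(\frac{2u^{p+1}}{p+1}-|\nabla u|^2\Big)\operatorname{div}X\le 4K|\nabla u|^2+2Ku^{p+1}.
$$

By the divergence theorem, (2) and Cauchy–Schwarz,

$$
\|q\|^2\le 6K\int_\Omega u^{p+1}\le 6KM\int_{\partial\Omega}q\le 6KM\sqrt P\,\|q\| .
$$

Hence

$$
\|q\|\le 6K\sqrt P\,M. \tag{3}
$$

**Step 2: Green's identity.** Let $\ell(x)=\log(R/|x|)$. Then $\ell\ge0$ on $\overline\Omega$ and $-\Delta\ell=2\pi\delta_0$. Since $u=0$ on $\partial\Omega$, Green's identity and (3) give

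$$
\int_\Omega \ell\,u^p=2\pi u(0)+\int_{\partial\Omega}\ell\,q\le 2\pi M+L\|q\|\le 2\pi AM, \tag{4}
$$

where $A=1+3KL\sqrt P/\pi$ depends only on $\Omega$.

**Step 3: the mean value inequality.** Extend $u$ by zero to $\mathbb R^2$. The continuous function

$$
w=u^p+\tfrac14\,pM^{2p-1}|x|^2
$$

is subharmonic on $\mathbb R^2$. Indeed, in $\Omega$,

$$
\Delta w=p(p-1)u^{p-2}|\nabla u|^2-pu^{2p-1}+pM^{2p-1}\ge0 .
$$

At a point not in $\Omega$, the function $w$ equals the quadratic term. That term is subharmonic and is everywhere at most $w$, so the mean value inequality holds at such a point too.

Now average $w$ over the disc $B_r$ centred at $0$, with $r^2=4/(pM^{p-1})$. The mean of $|x|^2$ over $B_r$ is $r^2/2$, so

$$
M^p=w(0)\le\frac1{\pi r^2}\int_{B_r}u^p+\frac{M^p}{2}.
$$

That is,

$$
\int_{B_r\cap\Omega}u^p\ge\frac{\pi r^2M^p}{2}=\frac{2\pi M}{p}. \tag{5}
$$

**Conclusion.** We have $\ell\ge0$ on $\Omega$ and $\ell\ge\log(R/r)$ on $B_r$. If $r<R$, then (4) and (5) give

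$$
\frac{2\pi M}{p}\log\frac Rr\le\int_\Omega\ell\,u^p\le2\pi AM .
$$

Thus $\log(R/r)\le Ap$, which is also true if $r\ge R$. By the definition of $r$, this says

$$
\boxed{\ M^{p-1}\le\frac{4}{pR^2}\,e^{2Ap}\ } \tag{6}
$$

For $p\ge p_0$ we have $p/(p-1)\le p_0/(p_0-1)$, and therefore

$$
M\le\max\{1,4/R^2\}^{1/(p_0-1)}\,e^{2Ap_0/(p_0-1)} .
$$

This proves Theorem 1. $\qquad\blacksquare$

## 4. An extension to Lipschitz domains

**Theorem 2.** *Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain of diameter $R$. There is a constant $A=A(\Omega)$ such that (6) holds for every $p>1$ and every solution of (1). In particular, Theorem 1 holds for $\Omega$.*

We use the standard approximation of a Lipschitz domain from inside, due to Nečas; see [16, Theorem 1.12]. It provides smooth domains $\Omega_j\Subset\Omega$ and one smooth vector field $X$ with the following properties.

- Every compact subset of $\Omega$ lies in $\Omega_j$ for all large $j$.
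- Each $\partial\Omega_j$ is covered by Lipschitz graphs whose number and Lipschitz constants are bounded independently of $j$.
- The outer unit normal $\nu_j$ of $\Omega_j$ satisfies $X\cdot\nu_j\ge1$ on $\partial\Omega_j$.

Keep $R=\operatorname{diam}\Omega$. By Section 2, the constants $K,P,L$ of the domains $\Omega_j$ have upper bounds independent of $j$. Denote these bounds again by $K,P,L$, and define $A$ as before.

*Proof.* Step 3 and the conclusion use no regularity of $\partial\Omega$, so it suffices to prove (4). Fix $p$ and $u$, with $u(0)=M=\max u$. Since $u$ is smooth in $\Omega$, there is $u_j\in C^2(\overline{\Omega_j})$ with

$$-\Delta u_j=u^p\ \text{ in }\Omega_j,\qquad u_j=0\ \text{ on }\partial\Omega_j .$$

By the maximum principle, $0\le u_j\le u\le u_j+\max_{\partial\Omega_j}u$ in $\Omega_j$. Hence $\sup_{\Omega_j}|u^p-u_j^p|\to0$ as $j\to\infty$. Put $q_j=-\partial_{\nu_j}u_j$. In place of (2) we have

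$$
\int_{\Omega_j}u_j^{p+1}\le\int_{\Omega_j}u_ju^p=\int_{\Omega_j}|\nabla u_j|^2\le M\int_{\Omega_j}u^p=M\int_{\partial\Omega_j}q_j . \tag{7}
$$

Repeat Step 1 for $u_j$ on $\Omega_j$. The divergence of $Y$ acquires the extra term $2(u_j^p-u^p)\,X\cdot\nabla u_j$. Its integral tends to $0$, because $\int_{\Omega_j}|\nabla u_j|^2\le M^{p+1}|\Omega|$ by (7). With norms taken in $L^2(\partial\Omega_j)$, we obtain

$$\|q_j\|^2\le6K\sqrt P\,M\,\|q_j\|+o(1),$$

and so $\limsup_j\|q_j\|\le6K\sqrt P\,M$. For large $j$ we have $0\in\Omega_j$, and Green's identity gives

$$
\int_{\Omega_j}\ell\,u^p=2\pi u_j(0)+\int_{\partial\Omega_j}\ell\,q_j\le2\pi M+L\|q_j\| .
$$

Letting $j\to\infty$ and applying Fatou's lemma yields (4). $\qquad\blacksquare$
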